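\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{notation}{Notation}

\newcommand{\om}{\omega}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lem}{\leq_{\mathsf m}}

\title{Analytic completeness with realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

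\begin{document}

\begin{abstract}
For two large families of $\Sigma^1_1$ problems, we determine which members remain complete when many-one reductions must translate witnesses in both directions (Levin reducibility).
The first family asks for an infinite sequence whose pairs satisfy a given relation, in a structure from an arbitrary hereditary class.
Such a problem is $\Sigma^1_1$-complete as soon as it is $\Pi^0_4$-hard, and this happens exactly when the class contains binary trees of every height, in a suitable sense.
Otherwise its witnesses can avoid any non-arithmetical cone, and either it lies above ill-foundedness of linear orders or its underlying set is $\Sigma^0_3$.
This trichotomy is decidable for finitely axiomatized classes.
The second family asks for a copy of a fixed infinite linear order $L$ in a given linear order.
This problem is complete exactly when $L$ is not scattered, and its degree determines the Hausdorff rank of $L$.
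\end{abstract}

\maketitle

\section{Introduction}

This article concerns the $\Sigma^1_1$ level of the many-one degrees of sets with witnesses.
The reducibility goes back to Levin \cite{Lev}, and Kihara \cite{K1} brought it into computability theory and descriptive set theory.

\begin{definition}[see \cite{K1}]\label{def:red}
A {\em set with witnesses} $A$ assigns a set $A(x)\subseteq\om^\om$ of witnesses to each point $x$ of a subspace of $\om^\om$.
Its {\em underlying set} is $|A|=\{x:A(x)\neq\emptyset\}$.
We write $A\lem B$ if there are a continuous map $\varphi$ on instances and partial continuous maps $r_-,r_+$ such that:
\begin{enumerate}
\item $w\in A(x)$ implies $r_-(w,x)\in B(\varphi(x))$;
\item $v\in B(\varphi(x))$ implies $r_+(v,x)\in A(x)$.
\end{enumerate}
Weakening (1) to ``$x\in|A|$ implies $\varphi(x)\in|B|$'' gives {\em demi-many-one reducibility}.
\end{definition}

The basic question is which classically complete problems stay complete in this sense.
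Kihara answered it for many examples at the levels $\Sigma^0_2$ \cite{K1} and $\Sigma^0_3$, $\Pi^0_3$ \cite{K2}, and named the $\Sigma^1_1$ level as a further task.
One motivation was Veldman's intuitionistic theorem \cite{Vel} that ill-foundedness of the Kleene--Brouwer order is not $\Sigma^1_1$-complete.
We give exact criteria for completeness in two families of problems, each of which includes ill-foundedness of linear orders.

A {\em sequence problem} asks whether a countable structure from a fixed hereditary class has distinct elements $v_0,v_1,\dots$ with $R(v_i,v_j)$ for all $i<j$.
Paths through trees, infinite cliques, infinite antichains, descending sequences and bad sequences are all of this form.
We prove that every sequence problem is of one of three kinds (Theorems \ref{thm:complete} and \ref{thm:tri}).
\begin{itemize}
\item If the class contains binary trees of every height, the problem is $\Sigma^1_1$-complete.
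\item If it does not, but contains arbitrarily long linear orders, the problem is classically $\Sigma^1_1$-complete, yet with witnesses it is not even $\Pi^0_4$-hard.
\item In the remaining case the underlying set is $\Sigma^0_3$.
\end{itemize}
Thus $\Pi^0_4$-hardness implies $\Sigma^1_1$-completeness for these problems.
The level is optimal, since $\Sigma^0_4$-hardness does not suffice.
The same trees characterize completeness under demi-many-one and Weihrauch reducibility: without them, witnesses can always avoid a given non-arithmetical cone.

An {\em embedding problem} asks whether a linear order contains a copy of a fixed infinite order $L$.
All these problems are classically $\Sigma^1_1$-complete.
With witnesses, the problem is complete exactly when $L$ contains $\mathbb Q$, and otherwise its degree determines the Hausdorff rank of $L$ (Theorem \ref{thm:emb}).
For ordinals $L$ we find exactly which Borel classes reduce to it.
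So the classical $\Sigma^1_1$-complete degree splits into uncountably many degrees of natural problems.
Figure \ref{fig} lists some examples.

\begin{figure}[t]
\small
\begin{tabular}{|p{33mm}|p{82mm}|}
\hline
Complete with witnesses & Infinite clique in interval graphs; infinite antichain in posets; descending sequence in posets of dimension $2$; copy of $\mathbb Q$ in linear orders\\
\hline
Complete only classically & Descending sequence in linear orders, interval orders, or posets of bounded width; bad sequence in quasi-orders; copy of an infinite scattered order in linear orders\\
\hline
Underlying set $\Sigma^0_3$ & Infinite clique in split graphs or claw-free graphs; infinite antichain in forests\\
\hline
\end{tabular}
\caption{Three kinds of $\Sigma^1_1$ problems}\label{fig}
\end{figure}

Besides \cite{K1,Vel}, the closest earlier work is that of Goh, Pauly and Valenti \cite{GPV1,GPV2} on the Weihrauch degrees of finding descending sequences in linear orders and bad sequences in quasi-orders.
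They showed that these two problems uniformly compute only limit computable single-valued functions.
That bound is sharper than our arithmetical one, but ours is nonuniform and holds for every incomplete sequence problem.
Our proof uses Mathias forcing as in Seetapun's theorem \cite{SS}, with a notion of largeness in the style of Monin and Patey \cite{MP}.
Patey \cite{Pat} has classified Ramsey-like theorems by cone avoidance, in a setting where every instance has a solution.
For the classical complexity of infinite combinatorial problems see \cite{HH,CP}, and for embeddings between orders of finite Hausdorff rank see \cite{BRZ}.

\section{Preliminaries}

\subsection{Subobjects}

Following \cite{K1}, we also call a set with witnesses a {\em subobject}.
Definition \ref{def:red} is reducibility over Kleene's second algebra $\mathsf K_2$, which is our default setting.
Section \ref{sec:seq} also holds for computable reductions and lightface classes (the Kleene--Vesley algebra), because its reductions are computable and its test problems are lightface.
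Any continuous reduction is computable relative to some oracle.

A subobject is $\Sigma^1_1$ if, up to continuous translation of witnesses, $A(x)$ is the set of paths through a tree $T_x\subseteq\om^{<\om}$ depending continuously on $x$.
Hence the problem $\mathsf{IF}$, whose instances are trees and whose witnesses are paths, is $\Sigma^1_1$-complete.
Its search problem is choice on Baire space, $\mathsf C_{\om^\om}$.
For every oracle $c$, some $c$-computable tree has exactly one path, and this path computes $c^{(\om)}$ \cite[Chapter II]{Sacks}.

\begin{notation}
For strings, $s\prec t$ means that $s$ is a proper initial segment of $t$, and $s\wedge t$ is the longest common initial segment.
A binary string $s$ is {\em left of} $t$ if $(s\wedge t)\fr0\preceq s$ and $(s\wedge t)\fr1\preceq t$.
A countable structure has a subset of $\om$ as its domain, and is coded by the characteristic functions of its domain and relations.
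\end{notation}

\subsection{Borel subobjects}\label{sec:borel}

A {\em Borel code} is a countable well-founded tree whose leaves are labelled by clopen sets and whose other nodes are labelled $\bigwedge$ or $\bigvee$.
A leaf is a $\Sigma^0_0$ and a $\Pi^0_0$ code.
For $\xi>0$, a $\Sigma^0_\xi$ code is a disjunction of $\Pi^0_{<\xi}$ codes, and a $\Pi^0_\xi$ code is a conjunction of $\Sigma^0_{<\xi}$ codes.

A {\em strategy} selects a child of each $\bigvee$-node.
It {\em reaches} a node $\nu$ if it selects the way to $\nu$ at every $\bigvee$-node that is a proper ancestor of $\nu$.
It is a witness for $x$ if $x$ belongs to the label of every leaf that it reaches.
These witnesses translate continuously to and from those given by the witnessed unions and intersections of \cite{K1}.
A witness for a true $\Pi^0_2$ statement can be found from $x$ by search, so we often omit it.

List the $\bigvee$-nodes and the leaves, adding dummy $\bigvee$-nodes if there are only finitely many.
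A string $s$ is then a partial strategy, defined on the first $|s|$ of the $\bigvee$-nodes.
Put $s\in T_x$ if those of the first $|s|$ leaves that $s$ already reaches are true at $x$.
The paths through this {\em strategy tree} $T_x$ are the witnesses for $x$.
In particular, Borel subobjects are $\Sigma^1_1$.

\section{The structure of sequence problems}\label{sec:seq}

\subsection{Trichotomy}

Fix a finite relational language, a quantifier-free formula $R(u,v)$, and a nonempty class $\K$ of finite structures closed under isomorphism and substructure.
Let $\Mod(\K)$ be the space of countable structures whose finite substructures all lie in $\K$.
An {\em $R$-sequence} is a finite or infinite sequence of distinct elements such that $R(v_i,v_j)$ whenever $i<j$.

\begin{definition}
The subobject $\Seq(\K,R)$ of $\Mod(\K)$ has as its witnesses for $x$ the infinite $R$-sequences in $x$.
\begin{enumerate}
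\item A {\em tree of height $d$} in a structure is a family $(a_s)_{s\in2^{\leq d}}$ of distinct elements such that
\[R(a_s,a_t)\iff s\prec t\qquad\text{whenever }|s|<|t|.\]
\item An {\em order of length $n$} is a family $(a_i)_{i<n}$ of distinct elements such that $R(a_i,a_j)\iff i<j$ whenever $i\neq j$.
\end{enumerate}
We say that $(\K,R)$ {\em has trees} if trees of every height occur in members of $\K$, and {\em has orders} if orders of every length do.
\end{definition}

Clearly $\Seq(\K,R)$ is $\Sigma^1_1$.
We write $\mathsf{DS}$ for the case where $\K$ consists of the finite linear orders and $R$ is $>$.

\begin{theorem}\label{thm:complete}
The following are equivalent for $P=\Seq(\K,R)$.
\begin{enumerate}
\item $(\K,R)$ has trees.
\item $P$ is $\Sigma^1_1$-complete.
\item $P$ is $\Pi^0_4$-hard.
\item $P$ is $\Sigma^1_1$-complete under demi-many-one reducibility.
\item Finding a witness for a given $x\in|P|$ is Weihrauch equivalent to $\mathsf C_{\om^\om}$.
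\item For some computable $x\in|P|$, every witness computes $\emptyset^{(\om)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tri}
Exactly one of the following holds for $P=\Seq(\K,R)$.
\begin{enumerate}
\item $(\K,R)$ has trees, and $P$ is $\Sigma^1_1$-complete.
\item $(\K,R)$ has orders but not trees. In this case $\mathsf{DS}\lem P$, so $|P|$ is classically $\Sigma^1_1$-complete, but $P$ is not $\Pi^0_4$-hard.
\item $(\K,R)$ has neither. In this case $|P|$ is $\Sigma^0_3$ in $\Mod(\K)$, and each $x\in|P|$ has a witness computable from $x''$.
\end{enumerate}
Given $R$ and a universal sentence defining $\K$, one can decide which case holds.
\end{theorem}

\begin{notation}
In a given structure, put $N(v)=\{u\neq v:R(v,u)\}$, and put $N(F)=\bigcap_{v\in F}N(v)$ for a finite sequence $F$.
A set is {\em positive} if it contains an infinite $R$-sequence.
Subsequences of $R$-sequences are $R$-sequences.
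Hence, if a finite union of sets is positive, so is one of the sets.
\end{notation}

\subsection{Canonical structures}

The class $\K$ need not be computable, so we first extract computable structures from it by a standard use of Ramsey theory.
A map $e\colon2^{<\om}\to2^{<\om}$ is a {\em strong embedding} if $|e(s)|$ depends only on $|s|$, and $e(s)\fr i\preceq e(s\fr i)$ for all $s,i$.
Milliken's theorem \cite{Mil} says that, for every $h$ and every finite coloring of the restrictions $e\upto2^{<h}$, there is a strong embedding $g$ such that all $(g\circ e)\upto2^{<h}$ have the same color.

For an $m$-tuple $\bar s$ of binary strings, let $l_0<l_1<\cdots$ list the numbers $|s_i\wedge s_j|$, where $i=j$ is allowed.
There are fewer than $2m$ of them.
The {\em shape} $\bar s^*$ of $\bar s$ is obtained by deleting the bits at all other positions, so it is a tuple from $2^{<2m}$.
Strong embeddings preserve shapes.

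Moreover, $\bar s=e(\bar s^*)$ for some strong embedding $e$.
To see this, put $e(u)=s_i\upto l_{|u|}$ for $u\preceq s_i^*$, and extend to the other strings by padding with zeros.
This is well defined because two of the $s_i$ can first disagree only at some $l_k$.

A structure on $2^{<\om}$ is {\em canonical} if membership in each relation depends only on the shape of the tuple.
There are finitely many canonical structures, and all are computable.
Strong embeddings are self-embeddings of them.

\begin{lemma}\label{lem:canon}
Let $S_+,S_-$ be sets of pairs of strings, each closed under strong embeddings.
Suppose that for every $d$ some member of $\K$ with domain $2^{\leq d}$ makes $R$ true on its pairs from $S_+$ and false on its pairs from $S_-$.
Then some canonical structure in $\Mod(\K)$ does the same.
\end{lemma}

\begin{proof}
K\"onig's lemma gives such a structure $M$ on $2^{<\om}$, possibly not canonical.
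Let $m$ bound the arities of the language, and color $e\upto2^{<2m}$ by the pullback of $M$ along it.
Take $g$ from Milliken's theorem.
The pullback of $M$ along $g$ still meets the requirements.
In it, a relation holds of $\bar s=e(\bar s^*)$ iff it holds of $\bar s^*$ in the constant color, so it is canonical.
\end{proof}

\begin{prop}\label{prop:hard}
If $(\K,R)$ has trees, then $\mathsf{IF}\lem\Seq(\K,R)$.
If it has orders, then $\mathsf{DS}\lem\Seq(\K,R)$.
Both reductions are computable.
\end{prop}

\begin{proof}
Suppose that there are trees.
Take a canonical $M\in\Mod(\K)$ in which $R(s,t)\iff s\prec t$ for $|s|<|t|$.
List $\om^{<\om}$ computably as $\sigma_0,\sigma_1,\dots$, with each string before its extensions.
Let $s_i\in2^{i+1}$ have $s_i(j)=1$ iff $\sigma_j\preceq\sigma_i$.
Then $s_i\prec s_j$ iff $\sigma_i\prec\sigma_j$.
Send a tree $T$ to the substructure of $M$ on $\{s_i:\sigma_i\in T\}$.
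A path through $T$ gives an infinite $R$-sequence.
Conversely, we can computably thin an infinite $R$-sequence so that its lengths increase.
It is then a $\prec$-chain, which gives a path through $T$.

Suppose that there are orders.
The infix order on $2^{<\om}$ places $s$ between the extensions of $s\fr0$ and those of $s\fr1$.
It is dense without endpoints and is preserved by strong embeddings.
Take a canonical $M\in\Mod(\K)$ in which $R$, on distinct elements, is $>$ for this order.
Embed a given linear order into $M$ one element at a time, sending $n$ to a string of length at least $n$.
The substructure on the range is computable from the given order, and witnesses correspond under the embedding.
\end{proof}

\subsection{From $\Pi^0_4$-hardness to trees}

Consider the $\Pi^0_4$ subobject $\mathsf Z$ defined by
\[\forall n\,\exists i<2\,\exists^\infty k\;\;x_{n,i}(k)=1.\]
Call $(n,i)$ {\em alive} in $x$ if $x_{n,i}$ contains infinitely many $1$'s, and {\em dead} otherwise.
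A witness for $x$ is any $w\in2^\om$ such that all $(n,w(n))$ are alive.
No finite part of $x$ settles whether a pair is alive.
This lets us make a reduction work on different branches of a tree in turn.

\begin{prop}\label{prop:pi4}
If $\mathsf Z\lem\Seq(\K,R)$, then $(\K,R)$ has trees.
\end{prop}

\begin{proof}
Fix a reduction $\varphi,r_-,r_+$ and a height $d$.
We treat the strings $s\in2^{\leq d}$ one at a time in order of length, while shrinking a nonempty open set $U$ of instances of $\mathsf Z$.

To $s$ we assign a binary string $\tau_s$, whose length we call $n_s$, a finite sequence $G_s$, a final segment $F_s$ of $G_s$, and a family $\mathcal D_s$ of nonempty subsequences of $F_s$.
For $t\prec s$ we require $\tau_t\fr s(|t|)\preceq\tau_s$ and $G_t\preceq G_s$.
We also require that $F_s$ be disjoint from every earlier $G_t$, and that the following hold for all $x\in U$.
\begin{itemize}
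\item[(a)] $G_s$ is an $R$-sequence in $\varphi(x)$, and $r_-(w,x)$ extends $G_s$ whenever $w\in\mathsf Z(x)$ extends $\tau_s$.
\item[(b)] If a witness $v$ for $\varphi(x)$ begins with a member of $\mathcal D_s$, then $r_+(v,x)(n_t)=s(|t|)$ for all $t\prec s$.
\item[(c)] If $F_s$ is covered by $2^{d+1}$ sets, one of them contains a member of $\mathcal D_s$.
\item[(d)] If $t$ was treated before $s$ and $t\not\prec s$, then $F_s\cap N(D)=\emptyset$ in $\varphi(x)$ for all $D\in\mathcal D_t$.
\end{itemize}

To treat $s$, choose $x\in U$ whose dead pairs are exactly the $(n_t,1-s(|t|))$ for $t\prec s$.
Choose $w$ extending $\tau_t\fr s(|t|)$ for all $t\prec s$.
Then $w\in\mathsf Z(x)$, and $f=r_-(w,x)$ extends $G_t$ for all $t\prec s$.

Let $t$ and $D$ be as in (d).
Then $t$ and $s$ are incomparable; put $p=s\wedge t$.
Only finitely many terms of $f$ lie in $N(D)$.
Otherwise $D$ followed by these terms would be a witness for $\varphi(x)$.
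By (b) for $t$, the map $r_+$ would send it to a function selecting the dead pair $(n_p,t(|p|))$.
So some tail $f'$ of $f$ avoids all these sets $N(D)$, as well as all earlier $G_t$.

Every infinite subsequence $v$ of $f'$ is a witness for $\varphi(x)$.
By the choice of $x$, it satisfies $r_+(v,x)(n_t)=s(|t|)$ for all $t\prec s$.
Call a nonempty finite subsequence of $f'$ {\em decisive} if (b) holds for it on some neighborhood of $x$.
By continuity, every such $v$ has a decisive initial segment.
Hence every coloring of the terms of $f'$ with $2^{d+1}$ colors has a monochromatic decisive sequence.
By compactness, the same is true of some finite initial segment $F_s$ of $f'$.

Let $\mathcal D_s$ consist of the decisive subsequences of $F_s$, and let $G_s$ be the initial segment of $f$ ending with $F_s$.
Take $\tau_s\prec w$ long enough and shrink $U$ around $x$.
By continuity, all requirements are met.

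At the end, fix $x\in U$ and work in $\varphi(x)$.
We choose $a_s\in F_s$ in the {\em reverse} order of treatment.
Suppose that $t$ was treated after $s$ and $s\not\prec t$.
By (d) for $t$, the set $\{u\in F_s:R(u,a_t)\}$ contains no member of $\mathcal D_s$.
There are fewer than $2^{d+1}$ such $t$, so by (c) we can choose $a_s$ outside all these sets.
If $s\prec t$, then $a_s$ precedes $a_t$ in $G_t$, so $R(a_s,a_t)$ holds.
Thus $(a_s)$ is a tree of height $d$.
\end{proof}

\subsection{Cone avoidance}

The preceding proof relies on the forward map $r_-$.
We now show that a problem without trees is weak even if we drop $r_-$ and all uniformity.

\begin{theorem}\label{thm:cone}
Suppose that a structure $x$ contains an infinite $R$-sequence but no tree of height $d$.
Let $X\geq_Tx$, and let $z\in2^\om$ not be arithmetical in $X$.
Then $x$ contains an infinite $R$-sequence $w$ with $z\not\leq_TX\oplus w$.
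\end{theorem}

The main work is in the next lemma.
In it, $F$ ranges over the nonempty finite $R$-sequences in $B$, and the sets $N(v)$ are taken inside $B$.

\begin{lemma}\label{lem:ends}
Let $X$ compute a structure $x$, a positive set $B$, and a map $F\mapsto\Gamma(F)\in2^{<\om}$.
Let $z\in2^\om$ not be arithmetical in $X$, and assume:
\begin{itemize}
\item[(H1)] If $N(F)$ is positive, then $\Gamma(F)\prec z$.
\item[(H2)] For every $n$, every positive $A\subseteq B$ arithmetical in $X$ contains some $F$ with $\Gamma(F)\succeq z\upto n$.
\end{itemize}
Then $x$ contains trees of every height.
\end{lemma}

\begin{proof}
Call $A\subseteq B$ {\em $\sigma$-large} if, in every finite partition of $A$, some part contains an $F$ with $\Gamma(F)\succeq\sigma$.
Otherwise call $A$ {\em $\sigma$-small}.
The $\sigma$-small sets form an ideal, which grows as $\sigma$ is extended.
By compactness, largeness is $\Pi^0_2$ in $A\oplus X$.
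If $A$ is small, the partitions with a suitable fixed number of parts that show this form a nonempty $\Pi^0_1(A\oplus X)$ class, so one of them is arithmetical in $A\oplus X$.
Hence (H2) gives:
\begin{equation}\label{eq:large}
\text{every positive $A\subseteq B$ arithmetical in $X$ is $(z\upto n)$-large for all $n$.}
\end{equation}

For $y\in2^\om$, a {\em $y$-end} is an ultrafilter $\U$ on $B$ such that every member of $\U$ is $(y\upto n)$-large for all $n$, and $N(F)\in\U$ implies $\Gamma(F)\prec y$.
A finite set is $\sigma$-small for all long $\sigma$, so ends are nonprincipal.
If $\U$ is a $y$-end and $\U'$ is a $y'$-end with $y\neq y'$, then
\begin{equation}\label{eq:sep}
\{v\in B:N(v)\in\U'\}\notin\U.
\end{equation}
Otherwise, this set contains an $F$ with $\Gamma(F)\succeq y\upto n$, where $y\upto n\neq y'\upto n$.
Then $N(F)\in\U'$ but $\Gamma(F)\not\prec y'$, a contradiction.

A set is {\em basic} if it is a Boolean combination of sets $N(v)$ and singletons in $B$.
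We define countable families $\mathcal F_j$, starting from $\mathcal F_0=\{B\}$.
For basic $A$, put
\begin{align*}
Y_j(A)&=\{y:\text{some $y$-end includes }\mathcal F_j\cup\{A\}\},\\
V_j(A)&=\{v\in A:Y_j(A\cap N(v))\text{ is infinite}\},\\
\mathcal F_{j+1}&=\{(B\setminus A)\cup V_j(A):A\text{ basic}\}.
\end{align*}
We list $\mathcal F_{j+1}$ using an effective list of the Boolean expressions.

We first check that these objects are arithmetical in $X$ for each fixed $j$.
Given $y$ and $n$, intersect $A$ with the first $n$ members of $\mathcal F_j$.
Then remove $N(F)$ for each of the first $n$ sequences $F$ such that $\Gamma(F)$ is incomparable with $y\upto n$.
The result depends only on $y\upto n$; call it $A[y\upto n]$.
We have
\begin{equation}\label{eq:closed}
y\in Y_j(A)\iff A[y\upto n]\text{ is $(y\upto n)$-large for all }n.
\end{equation}
The forward direction is immediate.
For the converse, the sets $A[y\upto n]$ decrease, so the filter they generate is disjoint from the ideal of sets that are $(y\upto n)$-small for some $n$.
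Any ultrafilter that extends the filter and avoids the ideal is the required $y$-end.

So if $\mathcal F_j$ is uniformly arithmetical in $X$, then $Y_j(A)$ is the set of paths through a binary tree arithmetical in $X$, uniformly in $A$.
Having infinitely many paths is an arithmetical property of binary trees.
Therefore $\mathcal F_{j+1}$ is also uniformly arithmetical in $X$.

Next we show that $Y_j(B)\neq\emptyset$ for every $j$.
Fix an infinite $R$-sequence in $B$, and a nonprincipal ultrafilter $\mathcal P$ on $B$ containing its range.
Every member of $\mathcal P$ is positive, and $N(v)\in\mathcal P$ for every term $v$ of the sequence.
We prove $\mathcal F_j\subseteq\mathcal P$ by induction.
Assume this for $j$, and let $A\in\mathcal P$ be basic.
By (H1), every $A[z\upto n]$ is in $\mathcal P$.
By \eqref{eq:large} and \eqref{eq:closed}, $z\in Y_j(A)$.
An isolated path through a binary tree is computable from the tree, so $z$ is not isolated, and $Y_j(A)$ is infinite.
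Applying this to $A\cap N(v)$, for the terms $v\in A$ of our sequence, gives $V_j(A)\in\mathcal P$.
Hence $\mathcal F_{j+1}\subseteq\mathcal P$.
Along the way we have shown $z\in Y_j(B)$.

Now fix $d$.
We choose $a_s$ for $s\in2^{\leq d}$ in order of length.
A string $t$ is {\em pending} if $a_t$ is not yet chosen, but $a_s$ is chosen for all $s\prec t$.
Each pending $t$ carries a basic set $A_t$, a real $y_t$, and a $y_t$-end $\U_t\supseteq\mathcal F_{d-|t|}\cup\{A_t\}$.
We keep the $y_t$ distinct.
For each chosen $a_s$ and pending $t$, we keep $A_t\subseteq N(a_s)$ if $s\prec t$, and $A_t\cap(N(a_s)\cup\{a_s\})=\emptyset$ otherwise.
Since $Y_d(B)\neq\emptyset$, we can start with $A_\emptyset=B$.

Let $s$ be the next string.
Suppose that $|s|<d$, and put $j=d-|s|-1$.
Then $V_j(A_s)\in\U_s$.
By \eqref{eq:sep}, we can choose $a_s\in V_j(A_s)$ with $N(a_s)\notin\U_t$ for all other pending $t$.
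Remove $N(a_s)\cup\{a_s\}$ from these $A_t$, which keeps $A_t\in\U_t$.
Give both children of $s$ the set $A_s\cap N(a_s)$.
As $Y_j(A_s\cap N(a_s))$ is infinite, we can also give them two new reals and suitable ends.
If $|s|=d$, do the same with $A_s$ in place of $V_j(A_s)$, and without children.
The resulting family is a tree of height $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
A {\em condition} is a pair $(G,B)$, where $G$ is a finite $R$-sequence and $B\subseteq N(G)$ is positive and arithmetical in $X$.
It stands for the infinite $R$-sequences that begin with $G$ and continue in $B$.
We can always lengthen $G$ by the first term of an infinite $R$-sequence in $B$.
So it suffices to extend a given condition to one all of whose sequences $w$ satisfy $\Phi^{X\oplus w}\neq z$, for a given Turing functional $\Phi$.

Let $\Gamma(F)$ be the longest binary string that $\Phi$ outputs in $|F|$ steps from the oracle $X\oplus(G\fr F)$.
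By Lemma \ref{lem:ends} relative to $X\oplus B$, either (H1) or (H2) fails.
If (H1) fails for $F$, take $(G\fr F,B\cap N(F))$.
If (H2) fails for $A$, take $(G,A)$.
\end{proof}

\subsection{The arithmetical case}

A {\em weak tree of height $d$} is a family $(a_s)_{s\in2^{\leq d}}$ of distinct elements such that $R(a_s,a_t)$ holds when $s\prec t$, and fails when $s$ is left of $t$.

\begin{lemma}\label{lem:weak}
If weak trees of every height occur in $\K$, then $(\K,R)$ has trees or has orders.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:canon}, some canonical $M\in\Mod(\K)$ is an infinite weak tree.
Fix $d$, and let $m(s)$ be the position of $s$ in the lexicographic list of $2^{\leq d}$, where a string precedes its extensions and $m(\emptyset)=0$.
Put $j(\emptyset)=\emptyset$, and let $j(s\fr i)$ be $j(s)\fr0\fr i$ padded with zeros to length $2m(s\fr i)$.
The map $j$ preserves $\prec$, and its values have even length and zeros at all even positions.
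So if $s$ is left of $t$, then $(j(s),j(t))$ has shape $(0,10)$.

For these pairs $R(j(s),j(t))$ is false, and $R(j(t),j(s))$ has a constant truth value, independent of $d$.
If this value is true, then $j[2^d]$, read from right to left, is an order.
If it is false, then $(j(s))_{s\in2^{\leq d}}$ is a tree.
\end{proof}

\begin{lemma}\label{lem:arith}
Suppose that $x$ contains an infinite $R$-sequence but no weak tree of height $d$.
Then there is an infinite $x$-c.e.\ tree of finite $R$-sequences in which every node has at most $2^d$ children.
\end{lemma}

\begin{proof}
Let $n<d$ be least such that some $x$-computable positive set $B$ contains no weak tree of height $n+1$.
Then every $x$-computable positive set contains a weak tree of height $n$.
Choose $a\in B$ such that $B'=B\cap N(a)$ is positive.
If $W\subseteq B'$ is a weak tree of height $n$, then
\[B'\setminus\Big(W\cup\bigcup_{u\in W}N(u)\Big)\]
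is not positive.
Otherwise it contains a weak tree $W'$ of height $n$, and $a,W,W'$ form a weak tree of height $n+1$ in $B$.

Enumerate a tree, starting from the empty sequence.
At a node $F$, search for a weak tree $W\subseteq B'\cap N(F)$ of height $n$.
When the first one is found, give $F$ the children $F\fr u$ for $u\in W$.
If $B'\cap N(F)$ is positive, the search succeeds, and by the previous paragraph $B'\cap N(F\fr u)$ is positive for some $u\in W$.
Hence the tree is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Proposition \ref{prop:hard}, (1) implies all the other items.
Clearly (2) implies (3), which implies (1) by Proposition \ref{prop:pi4}.
Each of (4), (5) and (6) yields an oracle $c$ and a $c$-computable $x\in|P|$ such that $c^{(\om)}\leq_Tc\oplus w$ for every witness $w$.
By Theorem \ref{thm:cone}, $x$ contains trees of every height.
\end{proof}

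\begin{proof}[Proof of Theorem \ref{thm:tri}]
The first two cases follow from Propositions \ref{prop:hard} and \ref{prop:pi4}.
In the third, Lemma \ref{lem:weak} gives a $d$ such that $\K$ has no weak tree of height $d$.
By K\"onig's lemma, $x\in|P|$ iff some index enumerates, relative to $x$, a tree as in Lemma \ref{lem:arith}.
This is a $\Sigma^0_3$ condition, and $x''$ computes a path through such a tree.

For decidability, the proof of Proposition \ref{prop:hard} shows that $(\K,R)$ has trees, or orders, iff some canonical structure in $\Mod(\K)$ satisfies the corresponding condition on pairs.
Each of the finitely many canonical structures is given by a finite table.
Every tuple is the image of its shape under a self-embedding.
So a universal sentence in $m$ variables can be checked on $2^{<2m}$, and the condition on pairs can be checked on $2^{<4}$.
\end{proof}

\subsection{Examples}

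A finite graph is {\em trivially perfect} if it is the comparability graph of a rooted forest.
Equivalently, it has no induced path or cycle on four vertices \cite{Gol}.

\begin{cor}
Let $\K$ be a hereditary class of graphs.
If $\K$ contains all trivially perfect graphs, then its infinite clique problem is $\Sigma^1_1$-complete with witnesses.
Otherwise the underlying set of this problem is $\Sigma^0_3$.
\end{cor}

\begin{proof}
A symmetric relation has no orders.
Every finite forest embeds into $(2^{<\om},\prec)$ with pairwise distinct lengths.
Hence $\K$ has trees iff it contains all trivially perfect graphs.
\end{proof}

\begin{example}
Let $\K$ be a class of posets, and let $R$ be $>$.
In a tree of height $d$, suppose that $s,t$ are incomparable and $|s|<|t|<d$.
Then $a_s$ and $a_t$ are incomparable, since $a_t>a_s$ would give $a_t>a_{s'}$ for an extension $s'$ of $s$ of length $d$.
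Thus the descending sequence problem is complete iff $\K$ contains every finite forest, with roots on top.
Interval orders and posets of bounded width fall into case (2) of Theorem \ref{thm:tri}.
\end{example}

\begin{example}
For bad sequences in quasi-orders, $R$ is $\not\leq$.
A tree of height $3$ would give $a_0\leq a_{10}\leq a_{000}$ and $a_0\not\leq a_{000}$, so this problem is in case (2).
In contrast, the infinite antichain problem for posets is complete, as the partial order ``left of'' on $2^{\leq d}$ shows.
\end{example}

The level $\Pi^0_4$ in Theorem \ref{thm:complete} cannot be improved.

\begin{prop}
Some sequence problem is $\Sigma^0_4$-hard but not $\Sigma^1_1$-complete.
\end{prop}

\begin{proof}
Let $\K$ consist of the finite disjoint unions of finite digraphs that admit maps $\ell$ into $\om$ and $b$ into $\om\cup\{\infty\}$ with
\[R(u,v)\iff\ell(u)\neq\ell(v)\text{ and }\ell(v)<b(u).\]
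Given a formula $\exists e\forall n\exists i\forall k\,\theta(e,n,i,k,x)$, take one copy of $\om^{<\om}$ for each $e$.
Put $\ell(\sigma)=|\sigma|$.
Let $b(\sigma)$ be the least $k$ such that $\theta(e,n,\sigma(n),k,x)$ fails for some $n<|\sigma|$, or $\infty$ if there is none.
Then $R$ is decidable from $x$.
A witness $(e,w)$ gives the $R$-sequence $(w\upto n)_n$ in the $e$th copy.
Conversely, an infinite $R$-sequence lies in one copy and has unbounded lengths, so all its terms have $b=\infty$.
We can therefore read a witness from it.

Suppose that there is a tree of height $3$.
It lies within one of the digraphs.
Since $\ell(a_{00})\neq\ell(a_{000})$, one of these two elements, say $u$, has $\ell(u)\neq\ell(a_1)$.
Similarly, choose $v\in\{a_{10},a_{100}\}$ with $\ell(v)\neq\ell(a_0)$.
Then $\ell(u)<b(a_0)\leq\ell(v)<b(a_1)\leq\ell(u)$, a contradiction.
\end{proof}

Case (2) of Theorem \ref{thm:tri} contains infinitely many degrees, the least of which is that of $\mathsf{DS}$.

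\begin{prop}
Let $\mathsf{DS}_k$ be the descending sequence problem for posets of width at most $k$.
Then $\mathsf{DS}_k<_{\mathsf m}\mathsf{DS}_{k+1}$ for all $k\geq1$.
\end{prop}

\begin{proof}
The formula $\exists i\leq k\;(x_i=0^\infty)$ reduces to $\mathsf{DS}_{k+1}$: use $k+1$ mutually incomparable chains, and extend the $i$th downward as long as $x_i$ looks like $0^\infty$.

Suppose that it reduces to $\mathsf{DS}_k$.
Let $x$ be the zero instance, and put $f_i=r_-(i,x)$.
Since $x$ is a limit of instances whose only witness is $i$, we have $r_+(f_i,x)=i$ (compare the Split Lemma in \cite{K1}).
Choose $n$ such that, near $x$, each of these values is determined by $f_i(0),\dots,f_i(n)$.
There are $i\neq j$ with $f_j(n)\leq f_i(n)$ in $\varphi(x)$.
Take $x'$ sufficiently near $x$ whose only witness is $j$.
Then $f_i(0),\dots,f_i(n)$, followed by the terms of $r_-(j,x')$ after position $n$, is a witness for $\varphi(x')$.
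But $r_+$ sends it to $i$, a contradiction.
\end{proof}

\section{The structure of embedding problems}

\subsection{Hausdorff rank}

Write $\Emb(M,Y)$ for the set of order embeddings of $M$ into $Y$.
For a countably infinite linear order $L$, the subobject $\Emb_L$ of the space of linear orders is given by $\Emb_L(Y)=\Emb(L,Y)$.
Reversing orders shows $\Emb_L\equiv_{\mathsf m}\Emb_{L^*}$.

The finite condensation of a linear order identifies points with finitely many points between them.
The {\em Hausdorff rank} $\rk M$ is the least $\alpha$ such that the $\alpha$th iterated condensation of $M$ is finite, or $\infty$ if there is none.
We use the following standard facts about countable orders; see \cite[Chapter 5]{Ros}.
\begin{itemize}
\item $\rk M$ is a countable ordinal iff $M$ is {\em scattered}, that is, contains no copy of $\mathbb Q$.
\item Rank does not increase on passing to a suborder. An ordinal $\delta$ has rank $\alpha$ when $\om^\alpha\leq\delta<\om^{\alpha+1}$.
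\item For $\gamma\geq1$, the $\gamma$th condensation identifies $a\leq b$ iff $\rk[a,b]<\gamma$. Its classes are convex, and we call them {\em $\gamma$-blocks}. Thus $\rk M\leq\gamma$ iff $M$ has finitely many $\gamma$-blocks.
\end{itemize}

\begin{definition}
For countable $\beta\geq1$, define Borel subobjects $\mathsf C_\beta$ by
\begin{align*}
\mathsf C_1(x)&\equiv\forall n\,\exists i<2\;\;x_{n,i}=0^\infty,\\
\mathsf C_\beta(x)&\equiv\forall n\,\exists i<2\,\forall m\;\;\mathsf C_{\beta_m}(x_{n,i,m})\qquad(\beta>1).
\end{align*}
Here $(\beta_m)_m$ lists the ordinals in $[1,\beta)$, each infinitely often.
\end{definition}

A node of this Borel code is a {\em $\mathsf C_\gamma$-node} if it is an occurrence of $\mathsf C_\gamma$.
For such a node $\nu$, write $\nu n$ for its $n$th disjunction and, if $\gamma>1$, write $\nu nim$ for the indicated occurrence of $\mathsf C_{\gamma_m}$.

\begin{theorem}\label{thm:emb}
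Let $L$ and $M$ be countably infinite linear orders.
\begin{enumerate}
\item $|\Emb_L|$ is classically $\Sigma^1_1$-complete. With witnesses, $\Emb_L$ is $\Sigma^1_1$-complete iff $L$ is not scattered.
\item $\mathsf C_\beta\lem\Emb_L$ iff $\beta<\rk L$. Hence $\Emb_L\lem\Emb_M$ implies $\rk L\leq\rk M$.
\item If $L$ is an ordinal of rank $\alpha$, then $\Emb_L$ is $\Pi^0_\xi$-hard iff $1+\xi\leq2\alpha+1$.
\end{enumerate}
\end{theorem}

For instance, $\Emb_{\om^n}$ is $\Pi^0_{2n}$-hard but not $\Pi^0_{2n+1}$-hard for $n\geq1$.
So the implication from $\Pi^0_4$-hardness to completeness already fails for sequences of length $\om^2$.

\subsection{Hardness}

For $u\in\om^{<\om}$, put $u^-=(u(0),u(2),\dots)$.
Given a tree $T$, let $Y(T)$ consist of the $u$ such that $u^-\in T$ and $u(k)<2$ for odd $k$.
Order $Y(T)$ by comparing the sequences $u\fr\frac12$ lexicographically.
Each {\em cone} $Y_u=\{v\in Y(T):v\succeq u\}$ is convex.
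We call $|u|$ its depth.

\begin{obs}\label{obs:Y}
Let $T$ be a tree and $D\in\om$.
\begin{enumerate}
\item A path through $T$ continuously gives an embedding of $\mathbb Q$, and hence of $L$, into $Y(T)$.
\item An infinite descending sequence in $Y(T)$ eventually stays in one cone of depth $D$.
\item If $Y_u$ contains an infinite descending sequence, then $u^-$ extends to a path through $T$.
\end{enumerate}
\end{obs}

\begin{proof}
For a path $p$, the strings $u$ of odd length with $u^-\prec p$ form a copy of the infix order on $2^{<\om}$.
This gives (1).
The cones of depth $D$ and the singletons of shorter strings partition $Y(T)$ into a well-ordered family of convex sets, which gives (2).
Applying (2) for all $D$ gives (3).
\end{proof}

In the following reductions $r_-$ comes from Observation \ref{obs:Y}(1).
The map $r_+$ is defined by searches through a fixed list of pairs from $L$.
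Each output value uses finitely many values of the given embedding, so $r_+$ is continuous.

\begin{prop}\label{prop:embhard}
\begin{enumerate}
\item If $L$ is not scattered, then $\mathsf{IF}\lem\Emb_L$.
\item If $\beta<\rk L$, then $\mathsf C_\beta\lem\Emb_L$.
\item If $L$ is an ordinal of rank $\alpha$ and $1+\xi\leq2\alpha+1$, then $\Emb_L$ is $\Pi^0_\xi$-hard.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Send $T$ to $Y(T)$, and restrict a given embedding $f$ to a fixed copy of $\mathbb Q$ in $L$.
Suppose that $f$ maps a nondegenerate rational interval into $Y_u$.
By Observation \ref{obs:Y}(2), we can find $a<b$ in this interval whose images lie in one cone of depth $|u|+1$.
By convexity, $[a,b]$ maps into that cone.
Iterating gives a path through $T$.

(2) Send $x$ to $Y(T_x)$, where $T_x$ is the strategy tree of Section \ref{sec:borel}.
All disjunctions are binary, so $Y(T_x)\subseteq2^{<\om}$.
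Given an embedding $f$, we define a strategy by recursion along the code.
At a $\mathsf C_\gamma$-node $\nu$ we have a string $u$ such that $u^-$ reaches $\nu$, and a convex set $M\subseteq L$ of rank greater than $\gamma$ with $f[M]\subseteq Y_u$.
At the root, $u=\emptyset$ and $M=L$.

For each $n$, take $D\geq|u|$ so large that $v^-$ makes a selection at $\nu n$ whenever $|v|=D$.
There are infinitely many $\gamma$-blocks in $M$, but only finitely many strings of length at most $D$ in $Y(T_x)$.
So we can find $a<b$ in different $\gamma$-blocks of $M$ whose images lie in one cone $Y_v$ of depth $D$.
At $\nu n$, select the same $i$ as $v^-$.

If $\gamma>1$, continue at each $\nu nim$ with $v$ and $[a,b]$, noting that $\rk[a,b]\geq\gamma>\gamma_m$.
If $\gamma=1$, then $Y_v$ is infinite, so $v^-$ has arbitrarily long extensions in $T_x$.
Hence all leaves of the selected disjunct are true at $x$.
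Selecting $0$ at the unreached nodes completes a witness.

(3) Given a $\Pi^0_\xi$ code, send $x$ to the reverse of $Y(T_x)$.
A witness for this instance is an order-reversing map $f\colon L\to Y(T_x)$.
We use a similar recursion.
At a $\Pi^0_\eta$ node $\nu$ we have a string $u$ such that $u^-$ reaches $\nu$, and a convex set $M$ of type $\om^\gamma$ with $f[M]\subseteq Y_u$, where $\gamma\geq1$ and $1+\eta\leq2\gamma+1$.

If $\eta\leq2$, then by Observation \ref{obs:Y}(3) some witness for $x$ reaches $\nu$.
So $\nu$ is true at $x$, and we find a witness for it by search.

If $\eta>2$, then $\nu=\bigwedge_n\bigvee_i\nu_{n,i}$, where $\nu_{n,i}$ is $\Pi^0_{\eta_{n,i}}$ and $\eta_{n,i}+2\leq\eta$.
There is $\gamma_{n,i}\in[1,\gamma)$ with $1+\eta_{n,i}\leq2\gamma_{n,i}+1$.
Indeed, take $\gamma-1$ if $\gamma$ is a successor, and $1+\eta_{n,i}$ if $\gamma$ is a limit.
For each $n$, choose $D$ as before.
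Search for $a<b$ in $M$ whose images lie in one cone $Y_v$ of depth $D$, such that $[a,b]$ has type at least $\om^{\gamma_{n,i}}$ for the $i$ selected by $v^-$.
The search succeeds, because $f$ maps a final segment of $M$, again of type $\om^\gamma$, into one such cone.
Select this $i$, and continue at $\nu_{n,i}$ with $v$ and the initial segment of $[a,b]$ of type $\om^{\gamma_{n,i}}$.
\end{proof}

\subsection{Separation}

A reduction will fail on a single instance whose parts have independent witnesses.
The following lemma is an easy variant of known constructions of independent $\Pi^0_1$ classes; compare \cite{BS}.

\begin{lemma}\label{lem:indep}
For every oracle $c$ and $I\subseteq\om$, there are instances $(x_\ell)_{\ell\in I}$ of $\mathsf C_1$ with witnesses $(a_\ell)_{\ell\in I}$ such that, for each $\ell$, no witness for $x_\ell$ is computable from $c\oplus(x_k)_{k\in I}\oplus(a_k)_{k\neq\ell}$.
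\end{lemma}

\begin{proof}
Consider all assignments of a pair $(a_\ell(n),t_\ell(n))\in2\times(\om\cup\{\infty\})$ to each $(\ell,n)$, with the product of the discrete topologies.
Put $(x_\ell)_{n,i}=0^\infty$ if $i=a_\ell(n)$ or $t_\ell(n)=\infty$.
Otherwise put $(x_\ell)_{n,i}=0^{t_\ell(n)}1^\infty$.
By the Baire category theorem, it suffices to show that a given functional $\Phi$ computes a witness for $x_\ell$ from the stated oracle only on a nowhere dense set.

Given a basic open set, choose $n$ such that $(\ell,n)$ is unconstrained, and require $t_\ell(n)=\infty$.
If $\Phi$ never outputs a bit at $n$ on this smaller set, we are done.
Otherwise, take a point of it at which $\Phi$ outputs $i$.
Change the pair at $(\ell,n)$ to $(1-i,t)$, with $t$ beyond the use of the computation.
The new point lies in the original open set, and on a neighborhood of it $\Phi$ gives the incorrect output $i$.
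\end{proof}

The argument below starts from the idea behind Kihara's amalgamability \cite{K1}: two witnesses can be combined into a third.
Here each combination lowers the Hausdorff rank.

\begin{prop}\label{prop:embsep}
If $\rk L\leq\beta$, then $\mathsf C_\beta\not\lem\Emb_L$.
\end{prop}

\begin{proof}
Suppose that $\varphi,r_-,r_+$ is a reduction.
Let $c$ compute it, the code of $\mathsf C_\beta$, and the Turing jump of $L$.
Apply Lemma \ref{lem:indep} to the set of $\mathsf C_1$-nodes $\ell$.
The $x_\ell$ together form an instance $x$ of $\mathsf C_\beta$.
Put $Y=\varphi(x)$.

For a $\mathsf C_\gamma$-node $\nu$, let $W_\nu$ be the set of witnesses at $x$ for the subcode with root $\nu$.
Let $z_\nu$ be the join of $c$, $x$, and all $a_\ell$ with $\ell$ outside this subcode.
A {\em box of rank at most $\gamma$} is a finite product $\prod_j\Emb(M_j,Y_j)$ with $\rk M_j\leq\gamma$.
Here $M_j$ and $Y_j$ are open intervals of $L$ and $Y$, whose endpoints are elements or $\pm\infty$.
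The empty product is allowed.
The following claim, applied to the root and $\Emb(L,Y)$, contradicts the existence of $r_-$ and $r_+$.

\begin{claim}
Let $\nu$ be a $\mathsf C_\gamma$-node, and let $E$ be a box of rank at most $\gamma$.
There is no pair of $z_\nu$-computable maps $F\colon W_\nu\to E$ and $G\colon E\to W_\nu$.
\end{claim}

We argue by induction on $\gamma$, supposing that $F$ and $G$ exist.
View members of $E$ as functions on the disjoint union of the $M_j$.
This union has finitely many $\gamma$-blocks.
Choose a point in each block, and call it the {\em anchor}.
It divides the rest of the block into a left and a right {\em half}.
We ignore empty halves.
We describe each construction on right halves; on left halves all inequalities are reversed.
We shall use the following evident fact.
\begin{itemize}
\item[$(*)$] Let $f\in E$. If $h$ is strictly increasing on each block $C$, and maps $C$ into the convex hull of $f[C]$, then $h\in E$.
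\end{itemize}

{\em The case $\gamma=1$.}
The set $W_\nu$ is a nonempty $\Pi^0_1(x)$ subset of $2^\om$.
Restrict it to a nonempty basic neighborhood $U$ on which the values of $F$ at the anchors are constant.
A right half is finite or of type $\om$, and $c$ computes its increasing enumeration $e_0,e_1,\dots$.

By effective compactness, $z_\nu$ computes finite sets $S_n$ that contain the sequence $(f(e_0),\dots,f(e_n))$ for every $f\in F[U]$.
By discarding members, we may assume that each member of $S_n$ is an increasing sequence in $Y$ above the image of the anchor, and that each member of $S_{n+1}$ extends one in $S_n$.
Let $h(e_n)$ be the $Y$-least element of $\{s(n):s\in S_n\}$, and let $h$ take the constant values at the anchors.
For some $s\in S_{n+1}$ we have
\[h(e_{n+1})=s(n+1)>s(n)\geq h(e_n).\]
Also $h(e_n)\leq f(e_n)$ for every $f\in F[U]$.
By $(*)$, $h\in E$.
Thus $G(h)$ is a $z_\nu$-computable member of $W_\nu$, contrary to Lemma \ref{lem:indep}.

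{\em The case $\gamma>1$.}
Let $w^0\in W_\nu$ follow $a_\ell$ at each $\mathsf C_1$-node $\ell$ that it reaches, and select $0$ everywhere else.
Define $w^1$ in the same way, except that it selects $1$ at $\nu n$.
These strategies differ only within the subcode at $\nu n$.
So we can fix $n$ so large that $f^0=F(w^0)$ and $f^1=F(w^1)$ agree at the anchors.

For each right half $H$, choose $\varepsilon(H)<2$ such that
\[f^{\varepsilon(H)}(d)\leq f^{1-\varepsilon(H)}(d)\quad\text{for cofinally many }d\in H.\]
Let $h$ agree with $f^{\varepsilon(H)}$ on each half $H$, and with both maps at the anchors.
By $(*)$, $h\in E$.
Let $i$ be the selection of $G(h)$ at $\nu n$.
By continuity, there is a finite set $S$ such that $G(h')$ selects $i$ at $\nu n$ whenever $h'\in E$ agrees with $h$ on $S$.

For each right half $H$ with $\varepsilon(H)=i$, choose an upper bound $d_H\in H$ of $S\cap H$ such that $f^i(d_H)\leq f^{1-i}(d_H)$.
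Let $P_H$ consist of the anchor, the points of $S\cap H$, and $d_H$.
Let $E'$ be the product of the sets
\[\Emb\big((p,q),(f^i(p),f^i(q))\big)\]
over all halves $H$ with $\varepsilon(H)=i$ and all consecutive $p<q$ in $P_H$.
Each such pair lies in one $\gamma$-block.
So $E'$ is a box of rank at most $\gamma'$, for some $\gamma'\in[1,\gamma)$.

Choose a large $m$ with $\gamma_m=\gamma'$, and put $\mu=\nu nim$.
For $u\in W_\mu$, let $w^i[u]\in W_\nu$ be obtained from $w^i$ by following $u$ on the subcode at $\mu$.
If $m$ is large enough, then $F(w^i[u])$ agrees with $f^i$ on every $P_H$, for all $u$.
Restricting it to the intervals $(p,q)$ gives a $z_\mu$-computable map $W_\mu\to E'$.

Conversely, let $e\in E'$.
Define $h_e$ to be $f^i$ on the sets $P_H$, to be $e$ on the intervals $(p,q)$, and to be $f^{1-i}$ everywhere else.
By the choice of $d_H$ and by $(*)$ applied to $f^{1-i}$, we have $h_e\in E$.
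Moreover, $h_e$ agrees with $h$ on $S$.
Hence $G(h_e)$ selects $i$ at $\nu n$, and its restriction to the subcode at $\mu$ belongs to $W_\mu$.

The strategy $w^{1-i}$ does not reach $\mu$, so it is $z_\mu$-computable, and so is $f^{1-i}$.
Only finitely many values of $f^i$ enter the definition of $h_e$.
We have therefore defined a $z_\mu$-computable map $E'\to W_\mu$.
The two maps contradict the induction hypothesis for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
The equivalence in (2) is Propositions \ref{prop:embhard}(2) and \ref{prop:embsep}.
If $\rk M<\rk L$, then taking $\beta=\rk M$ shows $\Emb_L\not\lem\Emb_M$.

For (1), we may assume by reversal that $L$ has an infinite descending sequence.
By Observation \ref{obs:Y}, $L$ embeds into $Y(T)$ iff $T$ is ill-founded.
The assertion about witnesses follows from Proposition \ref{prop:embhard}(1) and from (2).

For (3), induction shows that $\mathsf C_\alpha$ is $\Pi^0_\xi$ for the $\xi$ with $1+\xi=2\alpha+2$.
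Indeed, $\mathsf C_1$ is $\Pi^0_3$, each successor step adds two levels, and $\mathsf C_\lambda$ is $\Pi^0_{\lambda+2}$ for limit $\lambda$.
Now apply Propositions \ref{prop:embhard}(3) and \ref{prop:embsep}.
\end{proof}

\subsection{Ternary relations}

Lemma \ref{lem:indep} also shows that Theorem \ref{thm:complete} needs $R$ to be binary.
For ternary $R$, define $\Seq(\K,R)$ by requiring $R(v_i,v_j,v_k)$ for all $i<j<k$.

\begin{prop}
Some ternary sequence problem satisfies (6) of Theorem \ref{thm:complete}, but is not $\Sigma^1_1$-complete.
\end{prop}

\begin{proof}
The structures are linear orders equipped, for each element $w$, with an equivalence relation $\sim_w$ whose classes are convex.
Let $R(u,v,w)$ be $\neg(u<v<w\land u\sim_wv)$.

Take a computable tree $T$ of strictly increasing strings whose unique path $p$ computes $\emptyset^{(\om)}$.
Identify its nodes with their numerical codes, and order them as numbers.
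For $u<v$, put $u\sim_wv$ iff the string $w$ has no entry in $(u,v]$.
Sufficiently sparse initial segments of $p$ form a witness.
Conversely, thin a given witness to an increasing sequence $(v_k)$.
Then $v_k(i)$ is defined and at most $v_{i+1}$ whenever $i+1<k$.
By K\"onig's lemma, $p$ is bounded by $i\mapsto v_{i+1}$.
Since $p$ is the only path, this bound computes it.

Suppose that the disjunction $\mathsf C_1(x_0)\lor\mathsf C_1(x_1)$ reduces to this problem relative to an oracle $c$.
Take $x=(x_0,x_1)$ and $a_0,a_1$ from Lemma \ref{lem:indep}, and put $f_i=r_-((i,a_i),x)$.
On any witness computable from $c\oplus x\oplus a_i$, the map $r_+$ must select the disjunct $i$.
By continuity, it also selects $i$ on each infinite subsequence of $f_i$, since an initial segment of a subsequence can be continued by a tail of $f_i$.

We find $i$ and an infinite subsequence $g$ of $f_i$ with the following property: for each finite initial segment $F$ of $g$, infinitely many terms $w$ of $f_{1-i}$ satisfy $R(u,v,w)$ for all $u$ preceding $v$ in $F$.
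A decreasing subsequence of either $f_i$ will do.
If there is none, take increasing subsequences $g_0,g_1$.
If a tail of one lies above all of the other, use that tail.
Otherwise, thin $g_0$ so that two terms of $g_1$ lie between any two of its terms.
The property then follows from convexity.

Fix $F$ long enough to make $r_+$ select $i$.
List the above terms $w$ that lie in one gap of $F$, choosing a gap that contains infinitely many.
Call a term of this list a {\em record} if it is smaller than all its predecessors.
If there are infinitely many records, keep only the records.
Otherwise, discard the records.

In both cases $R(u,w,w')$ holds whenever $u\in F$ and $w$ precedes $w'$ in the remaining list.
In the first case this is because $w'<w$.
In the second, $u<w$ gives an earlier term $w''$ of $f_{1-i}$ with $u<w''<w$, and we use $R(w'',w,w')$ and convexity.
So $F$ followed by this list is a witness computable from $c\oplus x\oplus a_{1-i}$ on which $r_+$ selects $i$, a contradiction.
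\end{proof}

Our results settle completeness within the two families, but they do not describe all reductions between the incomplete members.
They also leave the following questions open.

\begin{question}
For each $k\geq3$, is there an $n$ such that every $\Pi^0_n$-hard $k$-ary sequence problem is $\Sigma^1_1$-complete?
\end{question}

\begin{question}
Is $\Emb_L$ complete under demi-many-one reducibility for some scattered $L$?
\end{question}

\end{document}
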